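\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cM}{{\cal M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Adiabatic phases and the Iordanskii force for a vortex
in a superconductor film}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the thermal Berry curvature of a screened vortex in a large clean
film from the Bogoliubov--de Gennes equations, for any temperature, coupling
strength and core. It equals a Magnus term with the total electron density
plus a scattering term of the Iordanskii type, which earlier Berry phase
calculations did not find. The levels are broadened by a fixed, arbitrarily
small multiple of the inverse film size. The result is independent of this
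multiple and of the walls, unless the walls refocus quasiparticles on the
vortex. That happens at the center of a disc, where we obtain the exact
correction.
\end{abstract}

The transverse force on a moving vortex at finite temperature has been disputed
for three decades. Ao, Niu and Thouless\cite{ant} extended the Berry phase
argument of Ref.\cite{at} to finite temperatures. They found a coefficient
proportional to the superfluid density $n_s$, and no Iordanskii
force\cite{iord}. A commutator method later gave $n_s$ again for neutral
superfluids\cite{tan,az}, and the total density $n$ for a superclean
superconductor\cite{gwt}. Kinetic theory gives an additional force from
quasiparticle scattering\cite{kk,kl,sonin}. The two approaches can be made to
agree by inserting a circulation of the normal fluid, but its value has had to
come from outside the Berry phase calculation\cite{circ,twofluid}. Tang and
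Thouless\cite{tt} showed that the approaches agree on the friction, and left
the transverse force open because it is sensitive to limiting procedures.

Here we carry out the limit for a closed film in thermal equilibrium, within
mean field theory. We show that the Berry curvature itself contains the
scattering force, with no kinetic equation, two-fluid ansatz, axial symmetry or
quasiclassical approximation. Our treatment of the static terms follows the
commutator idea of Refs.\cite{tan,gwt}. The new step is to evaluate the
remainder left by the walls, which does not vanish for a large film.
Scattering formulas for Berry forces are known for open mesoscopic
conductors\cite{meso}, where this question does not arise.

We use units $\hbar=2m=k_B=1$ and absorb the charge in ${\bf A}$. The film is
obtained by enlarging a fixed polygon, or a fixed bounded smooth domain, by a
factor $R$ about an interior point, the origin. Wave functions vanish on its
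walls. For a vortex at the origin the Hamiltonian is
\be
 h=\tau_3\left[({\bf p}-\tau_3{\bf A})^2+U-\mu\right]
   +\Delta\tau_++\Delta^*\tau_- ,
\ee
where the $\tau$'s are Nambu matrices and $U$ includes any pinning potential.
The fields are smooth, and at large $r$ we have $\Delta=|\Delta|e^{iq\theta}$
with winding number $q$. With ${\bf Q}=\frac q2\nabla\theta-{\bf A}$, we assume
that for some $\Delta_0>0$ and $0<\epsilon\le1$
\be
 U,\quad |\Delta|-\Delta_0,\quad {\bf Q}\;=\;O(r^{-1-\epsilon}),
 \label{decay}
\ee
each derivative gaining a factor $1/r$. This allows the $1/r^2$ flow of a
vortex in a thin film\cite{pearl}. The fields are otherwise arbitrary, and they
move rigidly with the vortex position ${\bf X}$. Thus
$V_a=\partial h/\partial X_a=i[h,p_a]$, $a=x,y$, as a differential expression.

Let $\psi_i$ and $E_i$ be the eigenstates and energies, $f_i=f(E_i)$ the Fermi
factors at temperature $T>0$, and $\omega_{ij}=E_i-E_j$. The Berry
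curvature\cite{berry} of a many-body eigenstate is the sum of those of its
occupied levels. Its thermal average is therefore the value at $\gamma=0$ of
\be
 B=i\sum_{ij}\frac{(f_i-f_j)(V_x)_{ij}(V_y)_{ji}}{\omega_{ij}^2+\gamma^2}.
\ee
The broadening $\gamma$ is the rate at which the motion is switched
on\cite{tt}. We put $\gamma=s/R$ and let $R\to\infty$ at fixed $s>0$. For small
$s$, a quasiparticle crosses the film many times during the motion.

It is convenient to calculate the friction as well. For Hermitian operators
define the inner product
\be
 (O,O')=\sum_{ij}c(E_i,E_j)\,O_{ij}O'_{ji},\qquad
 c(E,E')=-\frac{f(E)-f(E')}{E-E'},
\ee
with $c(E,E)=-f'(E)$. The map $\cL O=i[h,O]$ is antisymmetric for it. Write
$O(t)=e^{iht}Oe^{-iht}$ and
$\cI O=(\gamma+\cL)^{-1}O=\int_0^\infty e^{-\gamma t}O(-t)\,dt$. The force
linear in the vortex velocity is $-\Gamma_{ab}\dot X_b$, where
\be
 \Gamma_{ab}=(V_a,\cI V_b),\qquad
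 \Gamma_\perp\equiv\tfrac12(\Gamma_{xy}-\Gamma_{yx})=-B .
\ee

The answer will involve the scattering matrix of the static vortex in the
infinite plane. At energy $E$ there are at most two propagating branches $\nu$.
Their wave numbers obey $(\kappa_\nu^2-\mu)^2+\Delta_0^2=E^2$, with signs chosen
so that $v_\nu=dE/d\kappa_\nu>0$. If $\xi_\nu$ are the corresponding unit
spinors, a scattering state has the asymptotic form
\be
 e^{iq\theta\tau_3/2}\sum_\nu\frac{\xi_\nu}{\sqrt{2\pi v_\nu r}}
 \left[g_\nu(\theta)e^{-i\kappa_\nu r}+(Sg)_\nu(\theta)e^{i\kappa_\nu r}\right],
 \label{asym}
\ee
where $g(\theta+2\pi)=(-1)^qg(\theta)$. Let ${\bf K}$ multiply $g_\nu$ by
$\kappa_\nu(\cos\theta,\sin\theta)$. The incoming momentum is $-{\bf K}$ and the
outgoing momentum is $S^\dagger{\bf K}S$. We define the momentum transfer $\cM$
and a tensor $D$ by
\be
 \cM_a=S^\dagger K_aS+K_a,\qquad
 D_{ab}=\int\frac{dE}{2\pi}\,(-f')\,\tr(\cM_aK_b).
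 \label{D}
\ee
The trace is over branches and angles, and the integral is over the continuum
at both signs of $E$. This is the force tensor that kinetic theory assigns to
scattering.

We call the vortex position {\it non-focal} if almost every billiard ray
leaving it never returns to it, and has in any finite length only finitely many
reflections, all transversal and away from corners. Such a condition is
familiar from the pointwise Weyl law\cite{loops}. Every interior point of a
polygon is non-focal, since unfolding shows that only countably many rays
return or reach a corner. We treat the non-focal case first.

We use three standard tools.
\begin{itemize}
\item[(a)] At a non-real energy the resolvent decays exponentially with
distance, uniformly in $R$\cite{ct}. Smooth functions of $h$, and static
responses at $T>0$, are therefore local.
\item[(b)] For short range fields such as (\ref{decay}), bound and scattering
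states in the plane are complete and $S$ is unitary. For a scattering packet
$\psi$, the state $e^{-iR\phi(h)}\psi$ approaches in norm its outgoing
asymptotic wave at energies where $\phi'>0$, and its incoming wave where
$\phi'<0$\cite{scat}. The flux causes no difficulty, because a distant packet
can be split into sectors in each of which the flux is gauged away.
\item[(c)] A smooth packet of size of order $R$, whose rays avoid the vortex
and meet the walls transversally, follows the reflected rays for times of order
$R$, with an error $o(1)$ in norm\cite{ralston}. This scalar result applies
because each branch separately obeys a Helmholtz equation and the wall
condition. The tails (\ref{decay}) add an error $O(R^{-\epsilon})$.
\end{itemize}

We also need to control high energies uniformly in $R$. Let $w$ be a positive
constant or a power of $1+r^2$. The diamagnetic inequality bounds the squared
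Hilbert--Schmidt norm of $w(h+i\Lambda)^{-1}$ by $C\Lambda^{-1}\int w^2$ for
$\Lambda\ge1$, the integral being over the film. Hence
\be
 \sum_{|E_i|\le\Lambda}\|w\psi_i\|^2\le C\Lambda\int w^2 .
 \label{weyl}
\ee
Let $O$ be a Hermitian differential operator of order at most two, with
coefficients bounded by $Cw$. Suppose that its derivative terms commute with
$\tau_3$, and that its second order terms vanish near the walls. Then
\be
 \sum_{|\omega_{ij}|>\Lambda}\frac{|f_i-f_j|\,|O_{ij}|^2}{\omega_{ij}^2}
 \le\frac C\Lambda\int w^2 .
 \label{uv}
\ee
For energies of equal sign this follows from (\ref{weyl}), the exponential
decay of $f_i-f_j$, and the elliptic estimate
$\|O\psi_i\|\le C(1+|E_i|)\|w\psi_i\|$. For opposite signs, let $\psi_i^-$ be
the lower component of $\psi_i$ if $E_i>0$, and the upper one otherwise. At
large $|E_i|$ it is obtained from the other component by multiplying by the
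pair potential and applying a resolvent at energy $-|E_i|$. Therefore
\[
 \|O\psi_i^-\|+(1+|E_i|)\|w\psi_i^-\|\le C\|w\psi_i\| .
\]
Every derivative term in $O_{ij}$ contains $\psi_i^-$ or $\psi_j^-$. Bessel's
inequality in the other index bounds the sum by
$C\sum_i\|w\psi_i\|^2/(\Lambda+|E_i|)^2$, which gives (\ref{uv}). The same
argument gives $(O,O)\le C\int w^2$ if $O$ is $\tau_3$ times a function.

We now separate $\Gamma$ into static terms and a remainder. Choose a smooth
field $\boldsymbol\alpha$ equal to $\frac q2\nabla\theta$ for $r\ge1$, so that
$\beta=\curl\boldsymbol\alpha$ has compact support and $\int\beta=\pi q$. Put
\be
 G_a=\tau_3\alpha_a,\qquad \Pi_a=p_a-G_a,\qquad F_a=i[h,\Pi_a],
\ee
so that $V_a=F_a+\cL G_a$. After the gauge transformation
$e^{iq\theta\tau_3/2}$, $\Pi_a$ becomes $p_a$ outside the core. By
(\ref{decay}), $F_a$ is thus a first order operator with coefficients
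$O(r^{-2-\epsilon})$. We cannot write $F_a=\cL\Pi_a$ in the film, because
$\Pi_a$ does not preserve the wall condition. Instead we take a smooth function
$\chi({\bf r}/R)$, equal to one near the origin and zero near the walls, and
write
\be
 F_b=\cL P_b+W_b,\qquad P_b=\tfrac12\{\chi,\Pi_b\}.
 \label{balance}
\ee
Here $W_b=\frac12\{1-\chi,F_b\}-\frac12\{i[h,\chi],\Pi_b\}$ has coefficients
$O(1/R)$. Using $\cI\cL=1-\gamma\cI$, we find the exact identity
\begin{align}
 \Gamma_{ab}={}&(F_a,P_b)+(F_a,G_b)-(G_a,F_b)-(G_a,\cL G_b)+(F_a,Y_b)\nonumber\\
 &+\gamma\left[(G_a,\cI F_b)-(F_a,\cI G_b)+(G_a,(1-\gamma\cI)G_b)\right],
 \label{split}
\end{align}
where
\be
 Y_b=\cI F_b-P_b=\cI(W_b-\gamma P_b).
\ee
We shall see that $(F_a,\cI F_b)=(F_a,P_b)+(F_a,Y_b)$ stays bounded. Applied to
$F_a$, both $\gamma\cI$ and its adjoint give squared norm
$\gamma(F_a,\cI F_a)=O(1/R)$. Also $(G_a,G_a)=O(\ln R)$, and $\gamma\cI$ is a
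contraction. By the Schwarz inequality, the second line of (\ref{split}) tends
to zero.

The static terms give the Magnus force. The term $(G_a,\cL G_b)$ is the response
of a density to a gauge transformation, and is zero. By (a), the other three
can be evaluated in the plane. There $h+\lambda F_a$ equals
$e^{-i\lambda\Pi_a}he^{i\lambda\Pi_a}$ to first order in $\lambda$. For a local
operator $O$ commuting with $\tau_3$ we therefore have
\be
 (F_a,O)=-i\langle[\Pi_a,O]\rangle,\qquad
 \langle O\rangle=\Tr O\left[f(h)-\tfrac12(1-\tau_3)\right].
\ee
Let $n({\bf r})$ be the electron density, $n$ its bulk value, and $j_b({\bf r})$
the density of $\Pi_b$. By (a) and (\ref{decay}), $n({\bf r})-n$ and $j_b$ are
$O(r^{-1-\epsilon})$. Since $[\Pi_a,\Pi_b]=i\varepsilon_{ab}\tau_3\beta$, we have
\[
 (F_a,P_b)=\varepsilon_{ab}\int n({\bf r})\beta-\int j_b\,\partial_a\chi,\qquad
 (F_a,G_b)=-\int[n({\bf r})-n]\,\partial_a\alpha_b .
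\]
The integral containing $j_b$ is $O(R^{-\epsilon})$. The density in the core
cancels in the sum, leaving
\be
 (F_a,P_b)+(F_a,G_b)-(G_a,F_b)\;\longrightarrow\;\pi q\,n\,\varepsilon_{ab}.
 \label{static}
\ee
This is the result of Ref.\cite{gwt}.

The remainder $(F_a,Y_b)$ cannot be dropped, because $W_b-\gamma P_b$ is of
order $1/R$ while $\cI$ is of order $R$. To evaluate it, multiply $c(E,E')$ by a
smooth cutoff in $E-E'$ that equals one for $|E-E'|\le\Lambda$. By (\ref{uv})
and the Schwarz inequality, the error is $O(1/\Lambda)$ uniformly in $R$. The
new kernel $\tilde c$ is smooth and decreases rapidly in both energies. The
remainder becomes $\Tr(N_aY_b)$, where
$(N_a)_{ij}=\tilde c(E_i,E_j)(F_a)_{ij}$.

Now $F_a$ is a first order operator with bounded coefficients, placed between
two square integrable weights $(1+r^2)^{-(2+\epsilon)/4}$. By (\ref{weyl}), $N_a$
has bounded trace norm, even after multiplication by powers of $h$. By (a), it
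converges in this norm to the corresponding operator of the plane. For the
other factor, integration of (\ref{balance}) gives
\begin{gather}
 Y_b=-P_b+s\int_0^\infty e^{-su}J_b(u)\,du,\label{Y}\\
 J_b(u)\equiv\int_0^{Ru}F_b(-t)\,dt=P_b-P_b(-Ru)+\int_0^{Ru}W_b(-t)\,dt .
 \label{J}
\end{gather}
Placed between two factors $(1+h^2)^{-1/2}$, $J_b(u)$ has norm at most $C(1+u)$
for all $R$. It is therefore enough to find the limit of $Y_b$ between states
from a dense set, and we may take the limit under the $u$ integral. Thresholds
and resonances need no separate treatment. Moreover, eq.(\ref{J}) shows that
errors $o(1)$ in the evolving states do not affect the limit. The states used
below have bounded derivatives, so errors can be measured in the ordinary norm.

Fix $u$ and take two scattering packets of the plane, cut off near the walls.
Choose their amplitudes $g$ smooth and compactly supported, away from
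thresholds, and in directions whose rays are regular and do not return within
the time $Ru$. These directions form an open set of full measure, so such
packets are dense in the continuum. For small $\delta$ the packets do not reach
the walls in a time $R\delta$. Hence $J_b(\delta)$ has the same limit as in the
plane, where it equals $\Pi_b-\Pi_b(-R\delta)$ and tends to $\Pi_b+K_b$. For
$R\delta\le t\le Ru$, tool (c) and compactness keep both packets outside some
disc of radius $\delta'R$, up to $o(1)$. Since $J_b$ does not depend on $\chi$, we
may choose $\chi$ in (\ref{J}) to be supported in that disc. Then
$J_b(u)-J_b(\delta)\to0$. As $P_b\to\Pi_b$, we conclude that $Y_b\to K_b$ between
scattering states.

A bound state of the plane, cut off on the scale $R$, solves the equation in the
film with an error $o(1/R)$. Up to $o(1)$ it evolves by a phase, and $RW_b$
applied to it tends to zero. Only $-P_b(-Ru)$ can then contribute to a matrix
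element of $Y_b$. This tends to zero if the other state is a scattering packet,
which has left the vortex. If the other state is bound and has a different
energy, it oscillates and drops out of the $u$ integral. Between bound states of
equal energy it survives, but there $F_a=i[h,\Pi_a]$, and hence $N_a$, has no
matrix elements.

The limit of $Y_b$ thus commutes with $h$, so only the diagonal value
$\tilde c(E,E)=-f'$ enters the trace, whatever $\Lambda$ is. On the energy shell,
$2\pi F_a$ is the matrix of $\int_{-\infty}^\infty F_a(t)\,dt$. This is the total
change of $\Pi_a$, namely $\cM_a$. The factorization of $F_a$ used above shows
that the trace and the integral in (\ref{D}) converge absolutely. We obtain
\be
 (F_a,Y_b)\;\longrightarrow\;D_{ab}.
 \label{rem}
\ee

Eqs.(\ref{split}), (\ref{static}) and (\ref{rem}) together give our main result.
{\it For any vortex obeying (\ref{decay}) at a non-focal position, any $\mu$, any
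$T>0$ and any $s>0$,}
\be
 \boxed{\;\lim_{R\to\infty}\Gamma_{ab}=\pi q\,n\,\varepsilon_{ab}
 +\int\frac{dE}{2\pi}\,(-f')\,\tr\left[(S^\dagger K_aS+K_a)K_b\right].\;}
 \label{main}
\ee
The Berry phase per unit area is $-(\pi qn+D_\perp)$, where
$D_\perp=\frac12(D_{xy}-D_{yx})$. The right side does not contain $s$, so the
limit $s\to0$ can be taken afterwards. As $T\to0$ the gap makes $D$ vanish, and
the result of Ref.\cite{at} is recovered.

The superfluid density already fails to give the first thermal correction. Let
$\mu>0$, let the quantities in (\ref{decay}) vanish outside some disc, and keep
the fields fixed as $T\to0$. Let $S_0$ be the scattering matrix of a bare flux
line. Its partial waves $e_l\propto e^{il\theta}$, $l\in\mathbb Z+q/2$, have
Bessel functions of order $|l|$ as radial parts, and $(K_aS_0+S_0K_a)e_l=0$ for
$|l|\ge1$. For these $l$,
\[
 \cM_ae_l=S^\dagger\left[K_a(S-S_0)+(S-S_0)K_a\right]e_l .
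\]
Let $I$ be a short fixed energy interval at either gap edge. Cutting off the
Bessel wave near the vortex produces a source in a fixed annulus, of norm at
most $Ce^{-|l|}v_\nu^{-1/2}$. The amplitude radiated by this source is
$(S-S_0)e_l$. The local density of states is integrable over $I$ by
(\ref{weyl}), and so is $1/v_\nu$. The Schwarz inequality then gives
$\int_I\|(S-S_0)e_l\|\,dE\le Ce^{-|l|}$. We use this for $|l|>L$, and
$\|\cM_a\|\le C$ for $|l|\le L$. The contribution of $I$ to $D$ is at most
$Ce^{-\Delta_0/T}(L+e^{-L}/T)$, and other energies give exponentially less. With
$L=\ln(1/T)$,
\be
 D_{ab}=O\!\left(e^{-\Delta_0/T}\ln(1/T)\right).
\ee
On the other hand, with $E_k^2=(k^2-\mu)^2+\Delta_0^2$, Landau's normal density
is
\be
 n-n_s=2\int\frac{d^2k}{(2\pi)^2}\,k^2\,[-f'(E_k)]
 \simeq\frac{\mu}{2\pi}\sqrt{\frac{2\pi\Delta_0}{T}}\;e^{-\Delta_0/T}.
 \label{landau}
\ee
Thus $D_\perp/(n-n_s)\to0$. For every such vortex with $q\ne0$, the coefficient
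differs from $\pi qn_s$ at all sufficiently low $T>0$.

We turn to a vortex at the center of a disc of radius $R$, where every ray
returns. Only the limit of $Y_b$ between scattering packets changes. By
(\ref{asym}) and the wall condition, an incoming amplitude $g$ is the reflection
of the outgoing amplitude $-e^{-2i\kappa R}g$. The amplitude that came in $p$
passages earlier is therefore
\[
 (-S^\dagger e^{-2i\kappa R})^pg=\sum_{m_1+m_2=p}
 e^{-2iR\sum_\nu m_\nu\kappa_\nu}\,g^{(m)} .
\]
Here $m_\nu$ counts round trips in branch $\nu$, and $g^{(m)}$ does not depend on
$R$. By (b), the plane solution belonging to the term $m$ is, at time $-Ru$,
outgoing for $u<u_m\equiv2\sum_\nu m_\nu/v_\nu$ and incoming for $u>u_m$. We add
the finitely many solutions needed up to that time, and join their sum to its
asymptotic form across $R/3<r<2R/3$. The joined function vanishes on the wall.
After smoothing the $g^{(m)}$, which costs an arbitrarily small error, it obeys
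the wave equation with a time-integrated error $o(1)$. By (\ref{J}) we may use it
to compute $J_b(u)$.

Each passage with $u_m<u$ then adds the momentum transfer $\cM_b$, taken between
the amplitudes $g^{(m)}$ of the two packets. Cross terms between different $m$
vanish by the Riemann--Lebesgue lemma. Indeed $v_1/v_2=|\kappa_1/\kappa_2|$ is
constant on no interval, so no nonzero combination of the $\kappa_\nu$ is
either. The integral (\ref{Y}) gives each passage the weight $e^{-su_m}$. The
diagonal terms can be selected by averaging over independent phases
$\varphi_\nu$, which we denote by a bar. With
$Z=S^\dagger\,{\rm diag}(e^{i\varphi_\nu-s/v_\nu})$, {\it the result at the center
of a disc is}
\be
 \lim_{R\to\infty}\Gamma_{ab}=\pi q\,n\,\varepsilon_{ab}+D_{ab}
 +\int\frac{dE}{2\pi}\,(-f')\sum_{p\ge1}
 \overline{\tr\left[\cM_a(Z^\dagger)^p\cM_bZ^p\right]}.
 \label{disc}
\ee

The series can be summed for an axially symmetric vortex with one branch, which
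is the case at all energies when $\mu\le0$. Write $Se_l=S_le_l$,
$z_l=e^{i\vartheta_l}=-S_l/S_{l+1}$ and $d=e^{-2s/v}$, so that $\vartheta_l$ is the
deflection angle. The operators $K_x+iK_y$ and $\cM_x+i\cM_y$ raise $l$ by one,
with coefficients $\kappa$ and $\kappa(1-z_l)$. Each return multiplies the latter
by $-dz_l^*$. The sum over passages is
\[
 1-z_l^*+|1-z_l|^2\sum_{p\ge1}(-dz_l^*)^p=\frac{(1+d)(1-z_l^*)}{1+dz_l^*},
\]
and its imaginary part gives
\be
 \lim_{R\to\infty}\Gamma_\perp=\pi qn+\int\frac{dE}{4\pi}\,(-f')\,\kappa^2
 \sum_l\frac{(1+d)^2\sin\vartheta_l}{1+2d\cos\vartheta_l+d^2}.
 \label{axial}
\ee
Setting $d=0$ gives the non-focal result, with the familiar $\sin\vartheta_l$. As
$s\to0$, each term with $z_l\ne-1$ tends instead to $2\tan(\vartheta_l/2)$. In
this geometry the wall enters the thermal Berry phase however far away it is.

Eq.(\ref{main}) can be compared with kinetic theory for an axially symmetric
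vortex at weak coupling. This paragraph and the next, unlike the derivations
above, use the usual quasiclassical approximation. There are two branches, with
$\kappa\simeq\pm k_F\sigma$ and $\sigma={\rm diag}(1,-1)$. The matrix
$z_l=-\sigma S_{l+1}^\dagger\sigma S_l$ is close to the identity, so
$\sum_l\sin\vartheta_l$ is replaced by $\sum_l\arg\det z_l$. Since $\det S_l$ has
the same limit for $l\to\pm\infty$, this sum is a multiple of $2\pi$, and by
continuity it can be evaluated at $|E|\gg\Delta_0$. There each branch suffers only
the Lorentz deflection by the flux $\pi q$, and the sum is $-2\pi q$. With
$n=k_F^2/2\pi$ we get
\be
 \Gamma_\perp\simeq\pi qn\,[1-2f(\Delta_0)]=\pi qn\tanh\frac{\Delta_0}{2T}.
\ee
This lies strictly between $\pi qn_s$ and $\pi qn$. It is the known superclean
value of kinetic theory\cite{kl}, obtained here as a Berry curvature.

The relation to the Iordanskii force is clearest when the screening length is
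much larger than the core. The Doppler shift $2{\bf Q}\cdot{\bf k}$ turns a ray
through the angle $(2/v)\int\curl{\bf Q}\,d\ell$, and $\curl{\bf Q}=-\curl{\bf A}$
outside the core. The screening region thus contributes $-2\pi q|\kappa|/v$ per
branch to $\sum_l\vartheta_l$, and by (\ref{landau}) it contributes
$-\pi q(n-n_s)$ to $D_\perp$. Eq.(\ref{main}) then consists of the superfluid
Magnus force of Ref.\cite{ant} and the transverse force from scattering inside
the screening length, which is the Iordanskii force\cite{iord,kk,sonin}.

Finally, we note the limits of these results. We have taken the superfluid at
rest and the mean fields as given. We have not treated a strictly unscreened
vortex, disorder throughout the film, or the limit $\gamma\to0$ before
$R\to\infty$. Collisions between quasiparticles are also absent, so there is no
conflict with the logarithmic suppression of normal fluid forces found in the
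hydrodynamic regime\cite{twofluid}.

\end{document}
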